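\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{alg}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\dist}{\operatorname{dist}}

\title[Hearing a room from a vehicle with its own loudspeaker]{Hearing the Shape of a Room from a Ground-Based Vehicle with Its Own Loudspeaker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vehicle with four non-coplanar microphones drives or hovers in a room with planar walls and records the first-order echoes of one sound. For a loudspeaker standing in the room, Boutin and Kemper showed that echo matching produces no ghost walls at almost all vehicle positions, unless the room contains an ``unlucky stack.'' They left open the case of a loudspeaker on the vehicle. We settle this case by determining exactly the rooms in which ghost walls persist. Three new kinds of exception appear, one of them governed by the common tangents to four spheres.

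We then remove the exceptions. If every microphone hears every wall and simultaneous echoes are counted with multiplicity, a modified algorithm reconstructs every room from almost all positions, whether the loudspeaker is fixed or mounted. For a ground-based vehicle neither assumption can be dropped. No proof uses a computer.
\end{abstract}

\maketitle

\section*{Introduction}

A loudspeaker emits a short impulse, and four microphones on a vehicle record its echoes. An echo from a planar wall seems to come from the \emph{mirror point} of the wall, the reflection of the loudspeaker in it. Its travel time therefore gives the distance from that point to the microphone. Four such distances locate the wall, but the echoes do not say which wall they came from. If four echoes from different walls happen to fit a single point, the vehicle reports a \emph{ghost wall}. A vehicle position at which this does not happen is called \emph{good}.

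Boutin and Kemper~\cite{BK20} proved that in every room almost all positions of a freely moving drone are good. In~\cite{BK23} they turned to a ground-based vehicle, which can only translate horizontally and turn about a vertical axis, and to a hovering drone, which can also rise and sink. Their main theorem says that almost all positions are still good, under two hypotheses. The loudspeaker must be at a fixed place in the room, and the mirror points must not contain a configuration that they call an unlucky stack. The proof rests on Gr\"obner basis computations, which became infeasible for a loudspeaker mounted on the vehicle. Yet this is the natural setup for a robot exploring an unknown building. The present paper deals with both hypotheses.

Our first results (Theorems~\ref{tGround} and~\ref{tHover}) treat the mounted loudspeaker. For every non-coplanar microphone layout, they give a necessary and sufficient condition on the room for almost all positions to be good. The obvious guess, that unlucky stacks remain the only obstruction, is wrong. For a ground-based vehicle, a floor and a ceiling alone can produce a ghost wall that travels with the vehicle. For a hovering drone there are up to $23$ bad patterns of horizontal walls, of which the stack is one. For certain layouts, such as three microphones level with the loudspeaker and a fourth directly above it, parallel sloping walls can deceive both vehicles. There are no other exceptions. It follows, for instance, that a hovering drone with its own loudspeaker succeeds in every room in which parallel walls are farther apart than the size of the drone (Corollary~\ref{cSize}).

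Our second result (Theorem~\ref{tAll}) has no exceptional rooms. Suppose that every microphone hears every wall and that echoes arriving together are counted with multiplicity. Then one algorithm returns exactly the true mirror points, in every room and at almost all positions, for both vehicles and both kinds of loudspeaker. For a ground-based vehicle, no algorithm can do this if either assumption is dropped, however many microphones are used. In a convex room with a mounted loudspeaker, however, multiplicities are not needed (Corollary~\ref{cConvex}).

The proofs rest on a simple observation. A ghost that persists while the vehicle is translated must move at constant velocity. Comparing a heading with the opposite heading then determines this velocity. The same argument gives short proofs of the theorems of~\cite{BK20,BK23}, and extends the former to all dimensions (Theorem~\ref{tDim}).

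We keep the model of~\cite{BK23}: ray acoustics, first-order echoes, a known emission time and exact measurements. We do not address noise, or higher-order echoes of a mounted loudspeaker. A statement holds at \emph{almost all} positions if the exceptions lie in the zero set of a polynomial that does not vanish at all positions.

\section{Related work}

Mirror points come from the image method of room acoustics~\cite{AB79}. Dokmani\'c, Parhizkar, Walther, Lu and Vetterli~\cite{DPWLV} matched echoes by means of Euclidean distance matrices, and proved correctness for almost all independent placements of the microphones. Rigid arrays of four microphones were treated in~\cite{BK20,BK23}. The second paper is the closest to ours. It handles a mounted loudspeaker only in a two-dimensional scene, without floors, ceilings or sloping walls. From these two papers we take the matching algorithm, the unlucky stack, and the reduction to a polynomial identity for four walls at a time. Boutin and Kemper have also studied unknown emission times~\cite{BK22} and path tracking with a fixed loudspeaker~\cite{BK24}. We know of no earlier result of this kind for a mounted loudspeaker with restricted motion in three dimensions.

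Distances labeled by sensor but not by source also occur in inverse source problems; see, for example, Jin and Zhou~\cite{JZ}. The peeling loop in Section~\ref{sAll} is the familiar way of solving a triangular system, as in the decoding of erasure codes. Our contribution there is to show that it does not get stuck.

Lines tangent to four spheres were studied by Macdonald, Pach and Theobald~\cite{MPT} and by Borcea, Goaoc, Lazard and Petitjean~\cite{BGLP}. We use one result from this area: four spheres in $\RR^3$ with non-coplanar centers have at most $12$ common real tangent lines~\cite[Theorem~3.3]{ST}.

\section{Unlucky quadruples of walls}\label{sUnlucky}

Let $e=(0,0,1)$ and let $H=e^\perp$ be the horizontal plane. For $x\in\RR^3$ we write $x'$ for its projection to $H$ and $\bar x$ for its reflection in $H$. We call the line $\RR e$ the \emph{axis}. In coordinates attached to the vehicle, the microphones are at non-coplanar points $m_1,\dots,m_4$ with heights $z_i=\ip{e}{m_i}$. A mounted loudspeaker is at the origin.

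A \emph{position} is a pair $\varphi=(R,t)$, where $R$ is a rotation about the axis and $t\in T$. Here $T=H$ for a ground-based vehicle and $T=\RR^3$ for a hovering drone. In this position, the point $x$ of the vehicle is at the point $Rx+t$ of the room.

A \emph{room} is a finite set of walls, which we identify with their planes. We assume that no wall contains the loudspeaker in all positions. A wall is \emph{sloping} if it is neither horizontal nor vertical. In vehicle coordinates, the mirror point of the wall $W=\{x\mid\ip{n}{x}=c\}$, with $\nm{n}=1$, is
\begin{equation}\label{eqMirror}
 s_W(\varphi)=
 \begin{cases}
  2\bigl(c-\ip{n}{t}\bigr)R^{-1}n & \text{for a mounted loudspeaker,}\\
  R^{-1}(\sigma_W-t) & \text{for a fixed loudspeaker,}
 \end{cases}
\end{equation}
where $\sigma_W$ is the reflection of the fixed loudspeaker in $W$. The map $s_W$ determines $W$.

The $i$th microphone records the set $\cD_i$ of the numbers $\nm{s_W(\varphi)-m_i}^2$, where $W$ runs through the walls that it hears. A \emph{candidate} is a point $p$ with $\nm{p-m_i}^2\in\cD_i$ for all $i$. The mirror point of a wall heard by all four microphones is a candidate. A \emph{ghost} is a candidate that is not the mirror point of a wall. We call a position \emph{good} if there is no ghost even when every microphone hears every wall, and \emph{bad} otherwise. A good position thus has no ghosts, whichever echoes are audible.

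For a fixed loudspeaker, walls $W_1,\dots,W_4$ form an \emph{unlucky stack} in the sense of~\cite{BK23} if the points $\sigma_{W_i}$ lie on a vertical line and $\ip{e}{\sigma_{W_i}}-2z_i$ does not depend on $i$. Here and below, the walls of a quadruple need not be distinct. For the rest of this section the loudspeaker is mounted. We give three examples of ghosts that do not go away when the vehicle moves.

\begin{ex}[A floor and a ceiling]\label{exFloor}
Let the vehicle be ground-based. A horizontal wall at height $c$ then has the constant mirror point $2ce$. Of the four face planes of the microphone tetrahedron, at most one is horizontal and at most two contain the axis. So we may assume that the plane $\Pi$ through $m_2,m_3,m_4$ does neither.

Take a ceiling at a large height $c$, and let $p$ be the reflection of $2ce$ in $\Pi$. Then $p$ is off the axis and has the same distances from $m_2,m_3,m_4$ as $2ce$. The sphere about $m_1$ through $p$ is large, so it meets the axis at a point $2\tilde ce$ far below the vehicle. If the floor is at height $\tilde c$, then $p$ is a candidate at every position. So for every microphone layout there are box-shaped rooms in which almost all positions are bad.
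\end{ex}

\begin{ex}[Horizontal walls with a vertical ghost]\label{exTangent}
Let a hovering drone have microphones at $(1,0,1)$, $(2,0,2)$, $(0,1,0)$ and $(-1,0,1)$. Two horizontal walls one unit apart have mirror points $(0,0,a)$ and $(0,0,a+2)$, where $a$ depends on the altitude. The point $(a,0,0)$ has the same distances from the first three microphones as $(0,0,a)$. It has the same distance from the fourth as $(0,0,a+2)$. So the drone always detects a vertical wall, which moves sideways as the drone climbs.
\end{ex}

Example~\ref{exTangent} works because each microphone is as far from the first coordinate axis as from the vertical one. Call a unit vector $u$ \emph{admissible} if there is a line $\ell$ with direction $u$ such that
\[
 \dist(m_i,\ell)=\nm{m_i'}\qquad(i=1,\dots,4).
\]
The axis is such a line, so $\pm e$ are admissible.

\begin{lemma}\label{lTangent}
There are at most $24$ admissible vectors.
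\end{lemma}

\begin{proof}
If no microphone is on the axis, then $\ell$ is a common tangent to the four spheres with centers $m_i$ and radii $\nm{m_i'}$. There are at most $12$ of these~\cite[Theorem~3.3]{ST}. If $m_1$, say, is on the axis, then $m_1\in\ell$. Pythagoras' theorem gives $\ip{u}{m_i-m_1}=\pm\ip{e}{m_i-m_1}$ for $i=2,3,4$, and the three signs determine $u$.
\end{proof}

For the third example we need two terms. A \emph{staircase} is a quadruple of walls $W_i=W_0+z_ie$, where $W_0$ is a horizontal or sloping plane. The microphones form a \emph{mast layout} if each of them lies in $H$ or on the axis.

\begin{ex}[Staircases]\label{exStairs}
Let $W_0$ have the equation $\ip{\nu+\kappa e}{x}=c$, with $\nu\in H$ and $\nu+\kappa e$ a unit vector. Put $h=c-\ip{\nu+\kappa e}{t}$ and $\omega_i=\ip{R^{-1}\nu}{m_i}$. For the staircase $W_i=W_0+z_ie$, formula~\eqref{eqMirror} gives
\begin{align*}
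 \nm{s_{W_i}-m_i}^2-\nm{m_i}^2&=4(h+\kappa z_i)(h-\omega_i),\\
 \nm{\bar s_{W_0}-m_i}^2-\nm{m_i}^2&=4h(h-\omega_i+\kappa z_i).
\end{align*}
The difference is $-4\kappa z_i\omega_i$. It vanishes identically if $W_0$ is horizontal, which is the situation already pictured in~\cite{BK20,BK23}. It also vanishes identically for sloping $W_0$ if the layout is a mast. In both cases $\bar s_{W_0}$ is a candidate at every position; see Figure~\ref{fStairs}.
\end{ex}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.7]
 \draw[gray] (-1,0)--(5.5,0) node[right]{$H$};
 \draw[very thick] (1.5,1.5)--(2.7,0.3);
 \node[right] at (2.5,0.7) {$W_0$};
 \draw[very thick] (1,3)--(2.1,1.9);
 \node[above] at (0.8,3) {$W_0+e$};
 \draw[very thick,red] (1.5,-1.5)--(2.7,-0.3);
 \node[right,red] at (2.5,-0.7) {ghost wall};
 \draw[dashed] (3,3)--(1,0)--(3,-3);
 \draw[dotted,thick] (4,4)--(0,1)--(3,-3);
 \fill (0,0) circle (2pt) node[below left]{loudspeaker};
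 \fill (1,0) circle (2pt);
 \node[above right] at (1.15,-0.05) {$m_1$};
 \fill (0,1) circle (2pt) node[left]{$m_4$};
 \fill (3,3) circle (2pt) node[right]{$s_{W_0}$};
 \fill (4,4) circle (2pt) node[right]{$s_{W_0+e}$};
 \fill[red] (3,-3) circle (2pt) node[right]{$\bar s_{W_0}$};
\end{tikzpicture}
\caption{A sloping staircase and a mast layout, with $m_1,m_2,m_3\in H$ and $m_4=e$. The two dashed segments have equal length, and so do the two dotted ones.}
\label{fStairs}
\end{figure}

\begin{defi}\label{dUnlucky}
Let the loudspeaker be mounted. A quadruple $(W_1,\dots,W_4)$ of walls of the room is \emph{unlucky} in the following three cases.
\begin{itemize}
\item[(U1)] The vehicle is ground-based and the $W_i$ are horizontal, at heights $c_i$. The four spheres with center $m_i$ passing through $2c_ie$ have a common point, and this point is not the mirror point of a horizontal wall of the room.
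\item[(U2)] The vehicle is a hovering drone and the $W_i$ are horizontal, at heights
\[
 c_i=c+\tfrac12\ip{e-u}{m_i}
\]
for some $c\in\RR$ and some admissible $u\ne e$.
\item[(U3)] The layout is a mast and the $W_i=W_0+z_ie$ form a sloping staircase. For a ground-based vehicle we also require that the reflection $\overline{W}_0$ of $W_0$ in $H$ is not a wall of the room.
\end{itemize}
\end{defi}

In (U2), the choice $u=-e$ gives the horizontal staircases. In all three cases the four walls are parallel and not all equal.

\section{A ground-based vehicle and a hovering drone}\label{sMain}

We first recall how candidates are computed. Since the $m_i$ are not coplanar, there is exactly one affine function on $\RR^3$ with prescribed values at these points. For $d\in\RR^4$, write the affine function with values $d_i-\nm{m_i}^2$ as $x\mapsto Q(d)-2\ip{P(d)}{x}$, and set
\[
 f(d)=\nm{P(d)}^2-Q(d).
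\]
The maps $P$ and $Q$ are affine in $d$. Expanding $\nm{p-m_i}^2$ shows that
\begin{equation}\label{eqTri}
 \nm{p-m_i}^2=d_i\ \text{ for all } i\quad\Longleftrightarrow\quad p=P(d)\ \text{ and }\ f(d)=0.
\end{equation}
Up to a nonzero constant, $f$ is the Cayley--Menger determinant used in~\cite{BK20,BK23}. The algorithm of those papers runs through all $d\in\cD_1\times\dots\times\cD_4$ and reports the wall with mirror point $P(d)$ whenever $f(d)=0$. So it finds exactly the candidates.

\begin{theorem}[A ground-based vehicle with a mounted loudspeaker]\label{tGround}
Let a ground-based vehicle carry a loudspeaker and four non-coplanar microphones. If the room contains no unlucky quadruple, then almost all positions are good. If it contains one, then almost all positions are bad.

In the $3N$-dimensional space of arrangements of $N\ge2$ walls, those containing an unlucky quadruple form a set of codimension~$5$. The only exception is a mast layout with just two distinct microphone heights, for which the codimension is~$3$.
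\end{theorem}

\begin{theorem}[A hovering drone with a mounted loudspeaker]\label{tHover}
The first paragraph of Theorem~\ref{tGround} also holds for a hovering drone. The second holds with ``codimension at least~$5$'' in place of ``codimension~$5$.'' Up to a common vertical shift, there are at most $23$ unlucky quadruples of horizontal planes.
\end{theorem}

To prove these theorems we follow the ghost itself as the vehicle moves, instead of expanding the determinant. For a quadruple $(W_1,\dots,W_4)$ of walls, put $d_i(\varphi)=\nm{s_{W_i}(\varphi)-m_i}^2$. Call the quadruple \emph{persistent} if $f(d(\varphi))=0$ for all $\varphi$. Its \emph{track} is then the polynomial map $p(\varphi)=P(d(\varphi))$. By~\eqref{eqTri}, the track is characterized by the identities
\begin{equation}\label{eqTrack}
 \nm{p(\varphi)-m_i}^2=d_i(\varphi)\qquad(i=1,\dots,4).
\end{equation}
For example, $s_W$ is the track of $(W,W,W,W)$. A room has finitely many tracks.

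Call a position \emph{generic} if the loudspeaker is on no wall, and each of the following functions is either identically zero or nonzero at this position:
\begin{itemize}
\item[(G1)] $f(d(\varphi))$, for each quadruple of walls;
\item[(G2)] $\nm{p-m_i}^2-\nm{q-m_i}^2$, for all tracks $p,q$ and all $i$;
\item[(G3)] $\nm{p'}^2$, for each track $p$.
\end{itemize}
The positions form a connected real-analytic manifold, so the polynomial functions on it form an integral domain. Hence almost all positions are generic. The next two lemmas hold for both kinds of loudspeaker.

\begin{lemma}\label{lGeneric}
At a generic position, every candidate is the value of a track, and distinct tracks have distinct values. If every track equals $s_W$ for some wall $W$, then all generic positions are good. Otherwise all generic positions are bad.
\end{lemma}

\begin{proof}
A candidate comes from a quadruple with $f(d(\varphi))=0$, and this quadruple is persistent by (G1). If two tracks agree at $\varphi$, then by (G2) their distances from all microphones agree identically, so they are equal by~\eqref{eqTri}. Finally, when all walls are heard, the value of every track is a candidate.
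\end{proof}

\begin{lemma}\label{lAffine}
For fixed $R$, the track of a persistent quadruple is an affine function of $t$. The polynomials $d_1,\dots,d_4$ in $t$ have the same quadratic part.
\end{lemma}

\begin{proof}
If $p$ has degree $k\ge1$ in $t$, then $\nm{p-m_1}^2$ has degree $2k$, since the coefficients are real. But $d_1$ has degree at most~$2$. So $p$ is affine, and by~\eqref{eqTrack} the quadratic part of each $d_i$ is the squared norm of the linear part of $p$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{pMounted}
Let the loudspeaker be mounted, and let $(W_1,\dots,W_4)$ be persistent with track $p$. Then either all four walls are horizontal or none is.
\begin{enumerate}
\item[(a)] Suppose they are horizontal and the vehicle hovers. Then their heights are $c_i=c+\frac12\ip{e-u}{m_i}$ for some $c\in\RR$ and some admissible $u$.
\item[(b)] Suppose none is horizontal. Then either $p=s_{W_i}$ for some $i$, or the layout is a mast, the $W_i=W_0+z_ie$ form a sloping staircase, and $p=\bar s_{W_0}$. In both cases
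\begin{equation}\label{eqShape}
 p=y\,R^{-1}(\nu+\kappa e),
\end{equation}
where $\nu+\kappa e$ is a constant unit vector with $0\ne\nu\in H$, and $y$ is an affine function of $t$ alone whose linear part on $H$ is $-2\ip{\nu}{t}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $W_i=\{x\mid\ip{n_i}{x}=c_i\}$ with $\nm{n_i}=1$. The quadratic part of $d_i$ is $4\ip{n_i}{t}^2$. By Lemma~\ref{lAffine}, the linear forms $\ip{n_i}{t}$ on $T$ agree up to sign. Replacing some pairs $(n_i,c_i)$ by their negatives, we may assume that
\[
 \tau:=-2\ip{n_i}{t}
\]
does not depend on $i$. In particular the $n_i$ have a common horizontal part $\nu$, which proves the first assertion. If $\nu=0$ and the vehicle is ground-based, nothing more is claimed. In all other cases $\tau$ is a nonzero linear form on $T$.

With $\alpha_i=\ip{R^{-1}n_i}{m_i}$ we have
\[
 d_i=(\tau+2c_i-\alpha_i)^2+\nm{m_i}^2-\alpha_i^2 .
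\]
This depends on $t$ only through $\tau$. Hence $p=b+\tau u$, with vectors $b$ and $u$ depending only on $R$. The coefficient of $\tau^2$ in~\eqref{eqTrack} gives $\nm u=1$. Let $\ell=b+\RR u$. Then
\begin{equation}\label{eqLine}
 \nm{b+\tau u-m_i}^2=\bigl(\tau+\ip{u}{b-m_i}\bigr)^2+\dist(m_i,\ell)^2 ,
\end{equation}
so~\eqref{eqTrack} says that for all $i$ and all $R$,
\begin{align}
 \ip{u}{b}-\ip{u}{m_i}&=2c_i-\alpha_i,\label{eqOne}\\
 \dist(m_i,\ell)^2&=\nm{m_i}^2-\alpha_i^2.\label{eqTwo}
\end{align}

In case (a) we may take $n_i=e$, so $\alpha_i=z_i$. Then~\eqref{eqTwo} says that $u$ is admissible, and~\eqref{eqOne} is the formula for $c_i$, with $c=\frac12\ip ub$.

In case (b), write $n_i=\nu+\kappa_ie$ and $w=R^{-1}\nu$. As $R$ varies, $w$ runs through the circle of radius $\nm\nu>0$ in $H$. We have $\alpha_i=\ip{w}{m_i}+\kappa_iz_i$, so~\eqref{eqOne} becomes
\[
 \ip{u}{b}-\ip{u-w}{m_i}=2c_i-\kappa_iz_i .
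\]
The right side does not depend on $R$, and an affine function is determined by its values at the $m_i$. So $\gamma:=\ip ub$ and $v:=u-w$ do not depend on $R$. Since $\nm{v+w}=1=\nm{v-w}$ for all $w$ on the circle, $v$ is orthogonal to $H$. Thus $v=\kappa e$ with $\kappa^2=1-\nm\nu^2=\kappa_i^2$, and
\begin{equation}\label{eqHeights}
 u=R^{-1}(\nu+\kappa e),\qquad 2c_i=\gamma+(\kappa_i-\kappa)z_i .
\end{equation}

Next put $b_0=b-\gamma u$. This is the point of $\ell$ orthogonal to $u$, so $\dist(m_i,\ell)^2=\nm{m_i-b_0}^2-\ip{u}{m_i}^2$. Using $\kappa^2=\kappa_i^2$, equation~\eqref{eqTwo} becomes
\begin{equation}\label{eqOdd}
 \nm{b_0}^2-2\ip{b_0}{m_i}=\ip{u}{m_i}^2-\alpha_i^2=2(\kappa-\kappa_i)\,z_i\ip{w}{m_i}.
\end{equation}
A half-turn of the vehicle replaces $w$ by $-w$ and so changes the sign of the right side for all $i$. It therefore changes the sign of the affine function $x\mapsto\nm{b_0}^2-2\ip{b_0}{x}$. The value of this function at $0$ is never negative, so $b_0=0$ for all $R$. We obtain $p=(\gamma+\tau)u$, which has the form~\eqref{eqShape}.

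If $\kappa_i=\kappa$ for some $i$, then $2c_i=\gamma$ by~\eqref{eqHeights}, and $p=s_{W_i}$. Otherwise $\kappa_i=-\kappa\ne0$ for all $i$. Then~\eqref{eqOdd} gives $z_i\ip{w}{m_i}=0$ for all $w$, so the layout is a mast. Moreover $c_i=\gamma/2-\kappa z_i$. This says that $W_i=W_0+z_ie$ for the sloping plane $W_0=\{x\mid\ip{\nu-\kappa e}{x}=\gamma/2\}$. Finally $s_{W_0}=(\gamma+\tau)R^{-1}(\nu-\kappa e)$, so $p=\bar s_{W_0}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{tGround} and~\ref{tHover}]
By Lemma~\ref{lGeneric}, the statements about good and bad positions follow from this claim: \emph{a quadruple is unlucky if and only if it is persistent and its track is not $s_W$ for any wall $W$ of the room.} By Proposition~\ref{pMounted}, we need only consider quadruples in which all walls are horizontal or none is.

\emph{Horizontal walls, ground-based vehicle.} The $d_i$ are constant. The quadruple is persistent if and only if the spheres in (U1) have a common point, and the track is then constant and equal to this point. Since $s_W$ is constant only for horizontal $W$, the claim holds.

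\emph{Horizontal walls, hovering drone.} A persistent quadruple has heights as in Proposition~\ref{pMounted}(a). If $u=e$, the four walls coincide and the track is $s_{W_1}$. Otherwise (U2) holds. Conversely, assume (U2), let $\ell$ be a line showing that $u$ is admissible, and choose $b\in\ell$ with $\ip ub=2c$. With $\tau=-2\ip et$, equation~\eqref{eqLine} gives
\[
 \nm{b+\tau u-m_i}^2=(\tau+2c_i-z_i)^2+\nm{m_i'}^2=d_i .
\]
So the quadruple is persistent with track $b+\tau u$. This track does not depend on $t'$, so it could equal $s_W$ only for a horizontal $W$. But then $s_W$ is a constant plus $\tau e$, whereas $u\ne e$.

\emph{Non-horizontal walls.} By Proposition~\ref{pMounted}(b), only sloping staircases with a mast layout have to be examined. By Example~\ref{exStairs} they are persistent, with track $\bar s_{W_0}$. For $t\in H$ this track agrees with $s_{\overline W_0}$, so $\overline W_0$ is the only plane whose mirror point it can be. For a ground-based vehicle this gives (U3). For a hovering drone, $\bar s_{W_0}$ and $s_{\overline W_0}$ differ when $t\notin H$, so the track belongs to no wall. This proves the claim.

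It remains to count dimensions. A sloping staircase consists of $l$ distinct walls, where $l\ge2$ is the number of distinct $z_i$. One of them is free in an open set and determines the others. So for a mast layout, (U3) has codimension $3(l-1)$, which is $3$ for $l=2$ and at least $6$ otherwise.

Being horizontal is a condition of codimension~$2$ on a wall. In (U2), Lemma~\ref{lTangent} leaves at most $23$ choices for $u$. So there are two distinct horizontal walls whose height difference lies in a finite set, and the codimension is at least~$5$.

In (U1), three or more distinct walls give codimension at least~$6$. If there are two, at heights $c$ and $\tilde c$, then $f(d)=0$ is a polynomial equation in $c$ and $\tilde c$. It is not trivial. Indeed, fix $\tilde c$ and let $c\to\infty$. Some of the $d_i$ equal $4c^2+O(c)$ and the others are constant. So $\nm{P(d)}$ has order exactly $c^2$, while $Q(d)=O(c^2)$. Hence the codimension is at least~$5$, and the one-parameter family of Example~\ref{exFloor} shows that it equals~$5$.
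\end{proof}

\begin{cor}\label{cSize}
Let the loudspeaker be mounted, and let $\delta$ be the diameter of the set formed by it and the microphones. Assume that any two parallel walls are more than $\delta$ apart. Then almost all positions of a hovering drone are good. The same holds for a ground-based vehicle if, in addition, the distances from the loudspeaker to any two horizontal walls differ by more than $2\delta$.
\end{cor}

\begin{proof}
In (U2) we have $|c_i-c_j|\le\nm{m_i-m_j}\le\delta$. In (U3) the distance between $W_i$ and $W_j$ is at most $|z_i-z_j|\le\delta$. In (U1), the common point $p$ satisfies $\bigl|\nm p-2|c_i|\bigr|\le2\nm{m_i}\le2\delta$ by the triangle inequality, so $\bigl||c_i|-|c_j|\bigr|\le2\delta$. In each case the walls are not all equal, which contradicts the assumptions.
\end{proof}

The next section also needs the tracks for a fixed loudspeaker. Together with Lemma~\ref{lGeneric}, the following proposition recovers the result of~\cite{BK23} that almost all positions are good if there is no unlucky stack.

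\begin{prop}\label{pFixed}
Let the loudspeaker be fixed, and let $(W_1,\dots,W_4)$ be persistent with track $p$. Then the points $\sigma_i=\sigma_{W_i}$ lie on a vertical line. For each $i$, the track is either $s_{W_i}$ or the reflection of $s_{W_i}$ in the horizontal plane through $m_i$. If the second alternative holds for all $i$, the walls form an unlucky stack.
\end{prop}

\begin{proof}
By Lemma~\ref{lAffine}, $p=p_0-Ut$, where $p_0$ and the linear map $U\colon T\to\RR^3$ depend only on $R$. Since $d_i=\nm{\sigma_i-t-Rm_i}^2$, the quadratic and linear parts of~\eqref{eqTrack} give
\begin{equation}\label{eqFixed}
 \nm{Ut}=\nm t,\qquad \ip{Ut}{p_0-m_i}=\ip{t}{\sigma_i-Rm_i}.
\end{equation}
Let $\Lambda$ be the linear map with $\Lambda(m_i-m_j)=\sigma_i-\sigma_j$ for all $i,j$. Subtracting the equations for $i$ and $j$ yields $Ut=R^{-1}t-\Lambda^{\top}t$. Hence
\begin{equation}\label{eqLambda}
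 \nm{\Lambda^{\top}t}^2=2\ip{R^{-1}t}{\Lambda^{\top}t}.
\end{equation}
For $t\in H$, a half-turn changes the sign of the right side, so $\Lambda^\top t=0$. Thus the $\sigma_i$ have the same horizontal part, and $Ut=R^{-1}t$ on $H$. Now~\eqref{eqFixed} gives $p_0'=R^{-1}\sigma_i'$. If $T=\RR^3$, the isometry $U$ preserves $H$, so $Ue=\pm e$. In either case $p'=R^{-1}(\sigma_i'-t')=s_{W_i}'$.

Therefore~\eqref{eqTrack} reduces to $\ip{e}{p-m_i}^2=\ip{e}{s_{W_i}-m_i}^2$. In an integral domain this forces $\ip{e}{p-m_i}=\pm\ip{e}{s_{W_i}-m_i}$ with one sign for all positions, which gives the two alternatives. If the sign is negative for all $i$, then $\ip{e}{\sigma_i}-2z_i=\ip{e}{t}-\ip ep$ does not depend on $i$.
\end{proof}

\section{Removing the exceptions}\label{sAll}

A ghost uses echoes that already belong to real walls. This suggests keeping track of how often each echo has been used. In the following algorithm $\cD_i$ is a multiset, with one entry for each wall. The algorithm does not need to know the position, the type of vehicle, or whether the loudspeaker is mounted.

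\begin{alg}[Detect walls by peeling]\label{aPeel}
The input consists of $m_1,\dots,m_4$ and the multisets $\cD_1,\dots,\cD_4$. Perform the following two steps twice.
\begin{enumerate}
\item Compute the set $X$ of candidates for the current $\cD_i$. In the first round, keep only those that lie on the axis.
\item While $X\neq\emptyset$, do the following.
\begin{enumerate}
\item Choose $p\in X$ and $i$ such that no other point of $X$ has the same distance from $m_i$ as $p$.
\item If $\nm{p-m_i}^2\in\cD_i$, output $p$ and delete one copy of $\nm{p-m_j}^2$ from $\cD_j$ for each $j$.
\item Remove $p$ from $X$.
\end{enumerate}
\end{enumerate}
\end{alg}

\begin{theorem}[Every room can be heard]\label{tAll}
Let a ground-based vehicle or a hovering drone carry four non-coplanar microphones, and let the loudspeaker be fixed or mounted. Assume that every microphone hears every wall and that echoes are recorded with multiplicity. Then in every room, at almost all positions, the choice in Algorithm~\ref{aPeel} is always possible and the output is exactly the set of mirror points.
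\end{theorem}

We first give a criterion for the loop to succeed.

\begin{lemma}\label{lPeel}
Let $S,X\subset\RR^3$ be finite, and let $\cD_i$ be the multiset of squared distances from $m_i$ to the points of $S$. Assume the following.
\begin{enumerate}
\item[(i)] If a point of $S$ has the same distance from some $m_i$ as a point of $X$, then it lies in $X$.
\item[(ii)] There is a function $\eta\colon X\to\RR$ such that $\eta(p)+\eta(q)=2z_i$ whenever $p\neq q$ in $X$ have the same distance from $m_i$.
\end{enumerate}
Then step~(2) runs to the end, outputs exactly $S\cap X$, and leaves the multisets belonging to $S\setminus X$.
\end{lemma}

\begin{proof}
Suppose that $X\neq\emptyset$ and no choice is possible. Let $\eta_+$ and $\eta_-$ be the maximum and minimum of $\eta$. As the microphones are not coplanar, there are $i,j$ with $z_i<z_j$. A point with value $\eta_+$ shares its distance from $m_i$ with another point of $X$, so $2z_i-\eta_+\ge\eta_-$. A point with value $\eta_-$ shares its distance from $m_j$ with another point of $X$, so $2z_j-\eta_-\le\eta_+$. This gives $z_j\le z_i$, a contradiction.

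Now let $p$ and $i$ be chosen. By (i), a point of $S$ at the same distance from $m_i$ as $p$ lies in $X$, and so equals $p$. Hence the test succeeds if and only if $p\in S$. Afterwards all hypotheses hold for $S\setminus\{p\}$ and $X\setminus\{p\}$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tAll}]
Fix a generic position. By Lemma~\ref{lGeneric} we may identify candidates with tracks. By (G2), two candidates at the same distance from $m_i$ have this property identically in $\varphi$. In each round, $S$ denotes the set of mirror points not yet output.

\emph{Fixed loudspeaker.} By Proposition~\ref{pFixed}, each track has horizontal part $R^{-1}(\sigma'-t')$ for a constant $\sigma'$, and its height does not depend on $t'$. By (G3), no candidate is on the axis, so the first round does nothing. In the second round $S\subseteq X$, so (i) holds. The part of $\nm{p-m_i}^2$ that is linear in $t'$ is $-2\ip{t'}{\sigma'-Rm_i'}$, and it determines $\sigma'$. So two distinct candidates at the same distance from $m_i$ lie on one vertical line, and their heights add up to $2z_i$. Thus (ii) holds with $\eta$ the height, and Lemma~\ref{lPeel} finishes this case.

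\emph{Mounted loudspeaker, first round.} By (G3), $X$ consists of the tracks that stay on the axis. No track of the form~\eqref{eqShape} does so. Hence all of them come from horizontal quadruples, and their distances from the microphones do not depend on $t'$. For a non-horizontal wall $W$, the distance from $s_W$ to any microphone does depend on $t'$. So a point of $S$ as in (i) belongs to a horizontal wall, and it lies in $X$. Condition (ii) holds with $\eta$ the height. By Lemma~\ref{lPeel}, this round outputs exactly the mirror points of the horizontal walls and removes their echoes.

\emph{Mounted loudspeaker, second round.} Again $S\subseteq X$, so (i) holds. The remaining echoes come from non-horizontal walls, so every track in $X$ has the form $p=yR^{-1}(\nu+\kappa e)$ of~\eqref{eqShape}. The triple $(y,\nu,\kappa)$ is unique up to a common sign. So we may define $\eta(p)=y/\kappa$, evaluated at our position, if $\kappa\ne0$, and $\eta(p)=0$ otherwise. We have
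\[
 \nm{p-m_i}^2=y^2-2y\bigl(\ip{R^{-1}\nu}{m_i}+\kappa z_i\bigr)+\nm{m_i}^2 .
\]
Let $q=\tilde yR^{-1}(\tilde\nu+\tilde\kappa e)$ be a different track in $X$ with identically the same distance from $m_i$. The quadratic parts in $t$ agree, so after a change of sign we have $\tilde y=y+\beta$ with $\beta$ constant. The linear parts on $H$ then give $\tilde\nu=\nu$, and so $\tilde\kappa=\pm\kappa$. Comparing the coefficients of $y$ yields $\beta=(\tilde\kappa-\kappa)z_i$. Since $q\ne p$, we must have $\tilde\kappa=-\kappa\ne0$. Therefore
\[
 \eta(p)+\eta(q)=\frac y\kappa-\frac{y-2\kappa z_i}{\kappa}=2z_i .
\]
So (ii) holds, and by Lemma~\ref{lPeel} this round outputs all remaining mirror points.
\end{proof}

\begin{rem}\label{rSharp}
For a ground-based vehicle, neither assumption on the echoes can be dropped, whatever algorithm is used. With a mounted loudspeaker, let $W_i$ be the horizontal wall at height $z_i-c$ and $W$ the one at height $c$, for a large $c$. By Example~\ref{exStairs}, the echoes of $W_i$ and $W$ reach $m_i$ simultaneously at every position. Without multiplicities, the rooms $\{W_1,\dots,W_4\}$ and $\{W_1,\dots,W_4,W\}$ therefore give the same data. With multiplicities, but with $m_i$ hearing only $W_i$, the room $\{W_1,\dots,W_4\}$ gives the same data as $\{W\}$. For a fixed loudspeaker, an unlucky stack and its ghost wall do the same. These examples extend to any number of microphones, with one wall $W_i$ for each.
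\end{rem}

For a mounted loudspeaker in a convex room, much less is needed.

\begin{cor}[Convex rooms]\label{cConvex}
Let a ground-based vehicle or a hovering drone carry a loudspeaker and four non-coplanar microphones. Let the walls be the facets of a convex polyhedron that, in some position, contains these five points in its interior. Assume that the horizontal facets are heard by all microphones, and record the $\cD_i$ as sets. Output the candidates on the axis, delete their squared distances from the $\cD_i$, and output the candidates for the remaining data. At almost all positions, the output contains no ghost and contains the mirror point of every wall heard by all microphones.
\end{cor}

\begin{proof}
Suppose that the room contains a staircase, and let $z_i\ne z_j$. The interior of the polyhedron lies in the open slab between $W_i$ and $W_j=W_i+(z_j-z_i)e$. If the staircase is horizontal, this slab cannot contain both $m_i$ and $m_j$. If the layout is a mast, we may choose $z_i=0$, and then the slab cannot contain both the loudspeaker and $m_j=z_je$. So there is no horizontal staircase, and for a mast layout there is no staircase at all.

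Fix a generic position. As in the proof of Theorem~\ref{tAll}, a candidate $p$ on the axis comes from a horizontal quadruple, with heights $c_i$, say. For each $i$, it equals $s_{W_i}$ or the heights of $p$ and $s_{W_i}$ add up to $2z_i$. If the latter held for all $i$, then $c_i-z_i$ would not depend on $i$, giving a horizontal staircase. So the candidates on the axis are exactly the mirror points of the horizontal facets. By (G2), no other wall shares an echo with them, so precisely their echoes are deleted. The remaining candidates come from non-horizontal quadruples, and they are mirror points by Proposition~\ref{pMounted}(b).
\end{proof}

\section{Other dimensions}

We close with a vehicle that moves freely in $\RR^k$, so that its positions form $\operatorname{SO}(k)\times\RR^k$ and the walls are hyperplanes. The following result was verified by computer for $k=3$ in~\cite{BK20} and for $k=2$ in~\cite{BK23}.

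\begin{theorem}[A free vehicle in any dimension]\label{tDim}
Let $k\ge2$, let the vehicle carry $k+1$ affinely independent microphones, and let the loudspeaker be fixed or mounted. Then in every room almost all positions are good.
\end{theorem}

\begin{proof}
Equivalence~\eqref{eqTri} and Lemmas~\ref{lGeneric} and~\ref{lAffine} hold with the same proofs for $(k+1)$-tuples of walls; condition (G3) is not needed. It suffices to show that the walls of a persistent tuple coincide.

For a fixed loudspeaker, \eqref{eqLambda} now holds for all $t\in\RR^k$ and all $R\in\operatorname{SO}(k)$. Choosing $R$ with $R^{-1}t=t$ and then with $R^{-1}t=-t$ gives $\Lambda=0$. So the $\sigma_i$ coincide.

For a mounted loudspeaker, Lemma~\ref{lAffine} lets us assume that all $n_i$ equal one vector $n$. With $w=R^{-1}n$, equation~\eqref{eqOne} reads $\ip ub-\ip{u-w}{m_i}=2c_i$. So $v=u-w$ does not depend on $R$. Since $\nm{v+w}=1$ for all unit vectors $w$, we get $v=0$. So the $c_i$ coincide.
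\end{proof}

\end{document}
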